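\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Generalized real Bott manifolds of height $2$]
{Classification of generalized real Bott manifolds of height $2$ by double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Masuda's classification of generalized real Bott
manifolds of height $2$ up to isomorphism of $\Z/2$ cohomology rings, up to
homotopy equivalence and up to diffeomorphism, and hence of his criterion for
their cohomological rigidity. The last two classifications are obtained
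together, by passing to double covers instead of comparing tangent bundles.
\end{abstract}

\maketitle

\section{Introduction}

Compact smooth toric varieties are called toric manifolds, and their real loci
are called real toric manifolds. Masuda and Suh \cite{ma-su08} asked whether
the integral cohomology ring of a toric manifold determines its diffeomorphism
type. It does for generalized Bott manifolds of height $2$ \cite{ch-ma-su},
while counterexamples in general are given in the recent preprint \cite{fgil}.
The real version of the question is due to Kamishima and Masuda \cite{ka-ma}.

\medskip
\noindent
{\bf Cohomological rigidity problem for real toric manifolds.}
Does the graded ring $H^*(M;\Z/2)$ determine a real toric manifold $M$ up to
diffeomorphism?

\medskip
A family of manifolds within which the answer is yes is said to be
{\it cohomologically rigid over $\Z/2$}. Real Bott manifolds form such a family
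\cite{ka-ma}. Masuda \cite{masu} answered the question in the negative using
{\it generalized real Bott manifolds of height $2$}, that is, projectivized sums
of real line bundles over a real projective space. He classified their
cohomology rings and their diffeomorphism types, determined when the two
classifications agree, and showed that homotopy equivalent manifolds of this
kind are diffeomorphic.

In this paper we reprove these four results (Theorems~\ref{cohom}, \ref{main}
and \ref{rigid}). The only earlier proof we know is that of \cite{masu}. It
computes the tangent bundle of a projective bundle, follows this bundle through
a diffeomorphism in $KO$ theory, and restricts to a section. For a homotopy
equivalence it repeats the argument in the $J$ group, using Atiyah's theorem
\cite{atiy61} on the homotopy invariance of the stable tangent sphere bundle.

We replace all of this by two observations. First, each manifold has three
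connected double covers, two of which are sphere bundles over the base. By the
pigeonhole principle, a homotopy equivalence matches a sphere bundle with a
sphere bundle. Secondly, these sphere bundles are covered by a product of two
spheres, where a map can be made fiber preserving by resetting its first
coordinate. Dold's criterion then gives a fiber homotopy equivalence. In the
other direction, the diffeomorphisms are written down with Hurwitz--Radon
matrices.

The one deep result we quote is Adams' computation of $J(\R P^n)$, which
\cite{masu} also quotes. The remark at the end of Section~\ref{sec:homot}
explains why an input of this kind is unavoidable. Sections~\ref{sec:cohom} and
\ref{sec:rigid} follow the outline of \cite{masu} with shorter arguments, and
the new argument is in Section~\ref{sec:homot}. Producing a fiber homotopy
equivalence from a map to a sphere of degree $\pm1$ on the fibers is a classical
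device, see \cite{mi-sp60}. Kassel, Morita and Tholozan \cite{kmt} also turn
maps that do not preserve fibers into fiber homotopy equivalences and then apply
Adams' theorem, in their work on compact quotients of homogeneous spaces.

\section{Cohomological condition}\label{sec:cohom}

Throughout, $a$ and $b$ are fixed positive integers, $q$ and $q'$ are integers
in $[0,b]$, and cohomology has $\Z/2$ coefficients. We write $\gamma$ and $\1$
for the tautological and the trivial line bundle over $\R P^{a-1}$, and put
\[
E(q):=q\gamma\oplus(b-q)\1 .
\]
Let $M(q)$ be the projectivization of $E(q)$. If $a=1$ or $b=1$, all the $M(q)$
are the same projective space and the theorems below are trivial: the moduli
in them equal $1$ when $a=1$, and $q'\in\{q,b-q\}$ when $b=1$. We therefore
assume $a,b\ge2$.

Let $x,y\in H^1(M(q))$ be the first Stiefel--Whitney classes of the pullback of
$\gamma$ and of the tautological line bundle of $M(q)$. We write $x',y'$ for the
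corresponding classes of $M(q')$. Since $w(E(q))=(1+x)^q$, the projective bundle
formula gives
\[
H^*(M(q))=\Z/2[x,y]/I(q),\qquad I(q)=(x^a,p_q),\qquad p_q=(x+y)^qy^{b-q}.
\]
In particular, the non-zero elements of $H^1(M(q))$ are $x$, $y$ and $x+y$.

As $E(q)\otimes\gamma\cong E(b-q)$, tensoring lines with $\gamma$ gives a
diffeomorphism
\begin{equation}\label{flip}
M(q)\cong M(b-q),
\end{equation}
which preserves $x$ and interchanges $y$ and $x+y$. A condition of the form
``$q'\equiv q$ or $b-q\pmod m$'' is symmetric in $q$ and $q'$, and is unchanged
when $q$ is replaced by $b-q$ or $q'$ by $b-q'$. So we are free to make these
replacements in the proofs.

\begin{defi}
$h(a)$ is the number of terms less than $a$ in the sequence $1,2,4,8,16,\dots$
of powers of $2$. Equivalently, it is the least $n\ge 0$ with $2^n\ge a$.
\end{defi}

\begin{lemm}\label{ideal}
$I(q)=I(q')$ if and only if $q'\equiv q\pmod{2^{h(a)}}$.
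\end{lemm}

\begin{proof}
Over $R=\Z/2[x]/(x^a)$, the polynomials $p_q$ and $p_{q'}$ are monic of degree
$b$ in $y$, so they generate the same ideal exactly when they are equal. By
homogeneity this means $(1+x)^q=(1+x)^{q'}$ in $R$. Since
$(1+x)^{2^n}=1+x^{2^n}$, the unit $1+x$ of $R$ has order $2^{h(a)}$.
\end{proof}

\begin{theo}\label{cohom}
The graded rings $H^*(M(q))$ and $H^*(M(q'))$ are isomorphic exactly when
$q'\equiv q$ or $b-q\pmod{2^{h(a)}}$.
\end{theo}

\begin{proof}
The congruence is sufficient by Lemma~\ref{ideal} and \eqref{flip}.

Conversely, let $\varphi\colon H^*(M(q'))\to H^*(M(q))$ be an isomorphism. The
congruence holds if $q,q'\in\{0,b\}$, so by symmetry let $0<q<b$. Then $p_q$
vanishes at $(x,y)=(1,0)$ and $(1,1)$. An element of $I(q)$ of degree $a$ has
the form $cx^a+gp_q$ with $c\in\Z/2$, so it takes the same value at these two
points. Neither $y^a$ nor $(x+y)^a$ does. Since $\varphi(x')^a=0$, it follows
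that $\varphi(x')=x$. Thus $\varphi(y')$ is $y$ or $x+y$, and by \eqref{flip} we
may assume it is $y$. Then $I(q')=I(q)$ and Lemma~\ref{ideal} applies.
\end{proof}

\begin{coro}\label{small}
If $b\le 2^{h(a)}$ and $H^*(M(q))\cong H^*(M(q'))$ as graded rings, then
$q'=q$ or $b-q$.
\end{coro}

\begin{proof}
Two distinct integers in $[0,b]$ can be congruent modulo $2^{h(a)}$ only if they
are $0$ and $b$.
\end{proof}

\section{Homotopical condition}\label{sec:homot}

In this section we classify the $M(q)$ by means of the unit sphere bundles
$S(q)$ of $E(q)$. The natural double cover $S(q)\to M(q)$ is the unit sphere
bundle of the tautological line bundle, so it is the double cover classified
by $y$.

\begin{defi}
$k(a)$ is the number of terms less than $a$ in the sequence
\begin{equation}\label{seq}
1,\ 2,\ 4,\ 8,\ 9,\ 10,\ 12,\ 16,\ 17,\ \dots
\end{equation}
of positive integers congruent to $0$, $1$, $2$ or $4$ modulo $8$.
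\end{defi}

We use three classical theorems.

\smallskip
\noindent
{\bf Hurwitz--Radon} \cite{rado22}.
{\it There is a linear map $A$ from $\R^a$ to the real square matrices of size
$2^{k(a)}$ such that $A(u)$ is orthogonal for every unit vector $u$.}

In the usual statement the size is $2^{4d+c}$, with $0\le c\le3$, and the
condition is $a\le 8d+2^c$. This holds for $4d+c=k(a)$, because $8d+2^c$ is term
number $4d+c+1$ of \eqref{seq}.

\smallskip
\noindent
{\bf Dold} \cite[\S2]{dold55}.
{\it A map of sphere bundles over a connected finite polyhedron which covers the
identity and has degree $\pm1$ on the fibers is a fiber homotopy equivalence.}

\smallskip
\noindent
{\bf Adams} (\cite[Theorem 7.4]{adam62}, \cite[Example 6.3]{adam65}).
{\it The class of $\gamma$ has order $2^{k(a)}$ in the group $J(\R P^{a-1})$ of
vector bundles modulo stable fiber homotopy equivalence of their sphere
bundles.}

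In particular, $q'\equiv q\pmod{2^{k(a)}}$ if $S(q)$ and $S(q')$ are fiber
homotopy equivalent.

\begin{lemm}\label{fiber}
Let $a<b$. If the spaces $S(q)$ and $S(q')$ are homotopy equivalent, then they
are fiber homotopy equivalent over $\R P^{a-1}$.
\end{lemm}

\begin{proof}
The space $S(q)$ is the quotient of $X=S^{a-1}\times S^{b-1}$ by the involution
\[
\sigma_q(u,v)=(-u,D_qv),
\]
where $D_q$ changes the signs of the first $q$ coordinates. Since $b\ge3$, the
group $\pi_1(S(q))\cong\pi_1(\R P^{a-1})$ is cyclic, so $X$ is the only
connected double cover of $S(q)$. The same holds for $S(q')$. A homotopy
equivalence $S(q)\to S(q')$ therefore lifts to a homotopy equivalence
$F=(F_1,F_2)\colon X\to X$ with $F\sigma_q=\sigma_{q'}F$. The map
\[
G(u,v):=(u,F_2(u,v))
\]
also satisfies $G\sigma_q=\sigma_{q'}G$, so it descends to a map $S(q)\to S(q')$
covering the identity of $\R P^{a-1}$. On the fiber over $[u]$, this map is the
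composite
\[
S^{b-1}\xrightarrow{\ v\mapsto(u,v)\ }X\xrightarrow{\ F\ }X
\xrightarrow{\ \mathrm{pr}_2\ }S^{b-1}.
\]
Each arrow induces an isomorphism on $H_{b-1}(\,\cdot\,;\Z)$, the outer two
because $0<a-1<b-1$. Hence the degree is $\pm1$ and Dold's theorem applies.
\end{proof}

\begin{theo}\label{main}
The following are equivalent.
\begin{enumerate}
\item $M(q)$ and $M(q')$ are diffeomorphic.
\item $M(q)$ and $M(q')$ are homotopy equivalent.
\item $q'\equiv q$ or $b-q\pmod{2^{k(a)}}$.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). If $b\le a$, then $b\le2^{h(a)}$ and Corollary~\ref{small}
gives (3). Let $a<b$ and let $f\colon M(q)\to M(q')$ be a homotopy equivalence.
The two-element sets $\{y,x+y\}$ and $f^*\{y',x'+y'\}$ lie in the three-element
set $H^1(M(q))\setminus\{0\}$, so they meet. Applying \eqref{flip} to either
manifold as necessary, we may assume $f^*y'=y$. Then $f$ lifts to a homotopy
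equivalence $S(q)\to S(q')$. By Lemma~\ref{fiber} and Adams' theorem,
$q'\equiv q\pmod{2^{k(a)}}$.

(3)$\Rightarrow$(1). Put $N=2^{k(a)}$. By \eqref{flip} we may assume
$q'\equiv q\pmod N$. The bundle $N\gamma$ is the quotient of $S^{a-1}\times\R^N$
by $(u,v)\sim(-u,-v)$, and
\[
[u,v]\longmapsto([u],A(u)v)
\]
is a smooth isomorphism $N\gamma\cong N\1$. Applying it $|q-q'|/N$ times gives
$E(q)\cong E(q')$, and hence (1).
\end{proof}

\begin{rema}
The following two comments on Adams' theorem are not used in the proofs.

(i) The implication (1)$\Rightarrow$(3) contains Adams' result that $n\gamma$ is
stably trivial only if $2^{k(a)}$ divides $n$. Indeed, if $n\gamma\oplus r\1$ is
trivial, enlarge $r$ until $2^{k(a)}$ divides $b=n+r$, and apply the implication
to $M(0)\cong M(n)$. So any proof of Theorem~\ref{main} must quote or reprove
that result.

(ii) For (1)$\Rightarrow$(3) alone, that result suffices and $J$ can be avoided,
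as in \cite{masu}. If $f$ is a diffeomorphism, so is its lift $F$. Extend $F$ to
$(\R^a\setminus0)\times(\R^b\setminus0)$ by
$(su,tv)\mapsto(sF_1(u,v),tF_2(u,v))$ for $s,t>0$. By the chain rule applied to
$F\sigma_q=\sigma_{q'}F$, its Jacobian matrix is an isomorphism between the
pullbacks to $S(q)$ of $a\gamma\oplus E(q)$ and $a\gamma\oplus E(q')$. The
bundle $S(q)$ has a section because $a<b$, so $|q-q'|\gamma$ is stably trivial.
\end{rema}

\section{Cohomological rigidity}\label{sec:rigid}

It remains to compare the two classifications. Every power of $2$ occurs in
\eqref{seq}, and the first term of \eqref{seq} that is not a power of $2$ is
$9$. Hence $h(a)=k(a)$ for $a\le9$, and $h(a)<k(a)$ for $a\ge10$.

\begin{theo}\label{rigid}
The family $M(0),\dots,M(b)$ is cohomologically rigid over $\Z/2$ exactly when
$a\le9$ or $b\le2^{h(a)}$.
\end{theo}

\begin{proof}
If $a\le9$, the congruences in Theorems~\ref{cohom} and \ref{main} coincide. If
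$b\le2^{h(a)}$, rigidity follows from Corollary~\ref{small} and \eqref{flip}.

Now let $a\ge10$ and $b>m:=2^{h(a)}$. By Theorem~\ref{cohom}, $M(q)$ and
$M(q+m)$ have isomorphic cohomology rings for $q=0$ and for $q=1$. Suppose that
they are diffeomorphic in both cases. As $2^{k(a)}$ does not divide $m$,
Theorem~\ref{main} gives
\[
m\equiv b\quad\text{and}\quad m+1\equiv b-1\pmod{2^{k(a)}}.
\]
Then $2^{k(a)}$ divides $2$, which is impossible since $k(a)\ge5$.
\end{proof}

For example, take $a=10$ and $b=17$, so that the two moduli are $16$ and $32$.
The real toric manifolds $M(0)=\R P^9\times\R P^{16}$ and $M(16)$ have
isomorphic $\Z/2$ cohomology rings but are not homotopy equivalent.

\end{document}
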